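\documentclass[notitlepage]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{question}[thm]{Question}
\newtheorem*{claim}{Claim}
\def\eps{\varepsilon}
\def\cF{\mathcal F}
\def\cE{\mathcal E}
\def\cL{\mathcal L}
\def\E{\mathbb E}
\def\Pr{\mathbb P}
\def\one{\mathbf 1}
\def\whp{\textbf{whp}}
\DeclareMathOperator{\cir}{circ}
\title{The longest cycle in the percolated hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Q^d_p$ be obtained from the $d$-dimensional hypercube by keeping each edge independently with probability $p$. We show that, if $pd\to\infty$ and $p\le 1/2$, then with high probability a longest cycle of $Q^d_p$ misses $(1+o(1))\,pd(1-p)^{d-1}2^d$ vertices. This is asymptotically the number of vertices of degree at most one. When $pd$ is a large constant, the two numbers agree up to a relative error which is exponentially small in $pd$. In particular, we prove a conjecture of Anastos, Diskin, Erde, Kang, Krivelevich and Lichev, with the optimal constant in the exponent.
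\end{abstract}

\section{Introduction}
The \emph{hypercube} $Q^d$ has vertex set $\{0,1\}^d$, with edges joining the pairs at Hamming distance one. Keeping each edge independently with probability $p$ gives the \emph{percolated hypercube} $Q^d_p$. We study its \emph{circumference} $\cir(Q^d_p)$, the length of a longest cycle.

A vertex of degree at most one lies on no cycle. In the binomial random graph this is essentially the only obstruction: Frieze~\cite{F86} proved that \whp\footnote{With high probability, that is, with probability tending to one as the size of the graph grows.} a longest cycle of $G(n,c/n)$ misses $(1+\eps(c))ce^{-c}n$ vertices, where $\eps(c)\to0$ as $c\to\infty$. Anastos and Frieze~\cite{AF21} later found the limit of $\cir(G(n,c/n))/n$ for large constant $c$.

For the hypercube, the two ends of the range are understood. Condon, Espuny D\'iaz, Gir\~ao, K\"uhn and Osthus~\cite{CDGKO} showed that $Q^d_p$ is \whp{} Hamiltonian for every fixed $p>1/2$. Just above the threshold for a giant component~\cite{AKS}, Anastos~\cite{A26} recently proved that $\cir(Q^d_p)=\Theta(\eps^22^d)$ \whp{} for $p=(1+\eps)/d$ and small fixed $\eps>0$. In between, Anastos, Diskin, Erde, Kang, Krivelevich and Lichev~\cite{ADEKKL} proved that for every $\eps>0$ there is $C$ such that $\cir(Q^d_p)\ge(1-\eps)2^d$ \whp{} whenever $pd\ge C$. In~\cite{ADEKKL2} they also found all shorter even cycle lengths. In~\cite{ADEKKL}, $\eps$ is a small negative power of $C$, and the authors conjectured that the true decay is exponential.

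\begin{conjecture}[Conjecture 1.3 of \cite{ADEKKL}]\label{conj}
For some constants $c_0,C_0>0$, whenever $pd\ge C_0$, \whp{} $\cir(Q^d_p)\ge(1-e^{-c_0pd})2^d$.
\end{conjecture}

We prove the exact analogue of Frieze's theorem, for all $p$ up to the threshold for Hamiltonicity. The probability that a given vertex has degree at most one is
\[
\pi=\pi(d,p)=(1-p)^d+pd(1-p)^{d-1}.
\]

\begin{theorem}\label{main}
There are constants $\gamma,C_0>0$ such that, if $C_0/d\le p=p(d)\le 1/2$, then \whp
\[
(1-o(1))\,\pi2^d\le 2^d-\cir(Q^d_p)\le\big(1+e^{-\gamma pd}+o(1)\big)\,\pi2^d .
\]
\end{theorem}

\begin{corollary}\label{cor}
Conjecture~\ref{conj} holds for every $c_0<1$ and a suitable $C_0=C_0(c_0)$. It fails for $c_0=1$.
\end{corollary}

When $pd$ is constant, Theorem~\ref{main} leaves the relative error $e^{-\gamma pd}$, and we do not determine the limit of $2^{-d}\cir(Q^d_p)$.

\begin{question}
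For fixed $c$, does $2^{-d}\cir(Q^d_{c/d})$ have the same limit in probability as $n^{-1}\cir(G(n,c/n))$?
\end{question}

After some notation and an outline, Section~\ref{s:prel} collects standard tools. Sections~\ref{s:match}--\ref{s:stitch} deal with $p$ below a small constant, and Section~\ref{s:dense} deals with $p$ bounded away from zero. Section~\ref{s:proof} puts the pieces together.

\subsection{Notation}
We write $N=2^d$ and $c=pd$, and always assume that $d$ is large. Edges of $Q^d_p$ are called \emph{open}, and \emph{open distance} means distance in $Q^d_p$. For a set $A$ of coordinates, $Q^A$ is the cube on these coordinates. The $i$-th \emph{layer} $L_i$ of a cube consists of its vertices with $i$ ones, and a vertex is \emph{even} or \emph{odd} according to its layer. The $j$-th unit vector is $e_j$.

We write $\partial_GX$ for the number of edges of $G$ with exactly one end in $X$, and $\xi(X)=\sum_{v\in X}\xi(v)$ for a function $\xi$. A \emph{linear forest} is a union of vertex-disjoint paths, where single vertices count as paths. Finally, $x=y\pm z$ means $|x-y|\le z$.

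\subsection{Proof outline}
For small $p$, the proof has three steps.
\begin{enumerate}[1.]
\item We show that the nearly regular part of the graph between two consecutive layers has a matching missing only an $e^{-2000c}$ proportion of its vertices (Section~\ref{s:match}). To do so, we approximate every potential violator of Hall's condition by a member of a small deterministic family. This is in the spirit of Sapozhenko's containers~\cite{S87}, with the family coming from the top eigenspaces, as in~\cite{ABS}.
\item We split $Q^d$ into parallel subcubes and cover the vertices of unusual degree by short paths. The matchings from Step 1 then form monotone chains in each subcube, and we join the chains of neighbouring subcubes in the order given by a Gray code. This excludes short cycles and gives a linear forest with very few paths (Section~\ref{s:cover}).
\item Sprinkling as in~\cite{AKS} extends the forest to an expander of maximum degree three, in which we find one long cycle by a deterministic argument (Section~\ref{s:stitch}). For bounded or slowly growing $c$, we first lengthen the paths by joining their terminal segments, an idea taken from~\cite{ADEKKL}.
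\end{enumerate}
Other methods for joining long paths into a cycle appear in~\cite{A26,CHS}. Here we need a loss which is small compared with $e^{-c}$.

For $p$ bounded away from zero, even exponentially small errors are too large. We instead build a $2$-regular graph on exactly the vertices we wish to cover, and merge its cycles by switching along $4$-cycles (Section~\ref{s:dense}). Merging along a tree of bounded degree, and treating low-degree vertices separately, are also features of~\cite{CDGKO}.

\section{Preliminaries}\label{s:prel}
We use the inequalities of Chernoff, Hoeffding and McDiarmid freely (see~\cite{AS}). In particular, a binomial variable $X$ with mean $\mu$ satisfies $\Pr(X\ge x)\le(e\mu/x)^x$ and $\Pr(X\le\mu/2)\le e^{-\mu/8}$.

\begin{lemma}\label{l:low}
If $p\le1/2$, then \whp{} each parity class contains $(1+o(1))\pi N/2$ vertices of degree at most one in $Q^d_p$.
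\end{lemma}
\begin{proof}
Degrees within a parity class are independent, and $\pi N\ge d+1$.
\end{proof}

The next lemma is a weak form of Harper's inequality~\cite{H64}. Its second part follows by applying the first to the level sets of $f$.
\begin{lemma}\label{l:iso}
Every $X\subseteq V(Q^m)$ satisfies $\partial X\ge\min\{|X|,2^m-|X|\}$. If $t$ is a median of $f\colon V(Q^m)\to\mathbb R$, then $\sum_v|f(v)-t|\le\sum_{uv\in E(Q^m)}|f(u)-f(v)|$.
\end{lemma}

We also use a standard consequence of the Sauer--Shelah lemma.
\begin{lemma}\label{l:vc}
If $\cL$ is a linear space of real functions on $M$ points, then there are at most $(M+1)^{\dim\cL+1}$ sets of the form $\{\varphi>\theta\}$ with $\varphi\in\cL$ and $\theta\in\mathbb R$.
\end{lemma}

\begin{lemma}\label{l:tree}
A $2j$-edge-connected graph of maximum degree at most $9j$ has a spanning tree of maximum degree at most $10$.
\end{lemma}
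\begin{proof}
The graph has $j$ edge-disjoint spanning trees~\cite{NW}. Their average is a point of the spanning tree polytope with all degrees at most $9$. Singh and Lau~\cite{SL} proved that integer degree bounds met by a point of this polytope are exceeded by at most one in some spanning tree.
\end{proof}

\section{Matching consecutive layers}\label{s:match}
In this section and the next, we fix the absolute constants
\[
\kappa=2000,\quad\beta=\frac1{1000\kappa},\quad K=\frac{10}\beta,\quad\alpha=\frac1{20K},\quad\eta=\frac{e^{-80\kappa/\beta}}{40e},\quad\eps=\frac{\eta\sqrt\beta}5 .
\]
We put $\rho=e^{-\kappa c}$ and assume that $C_0/d\le p\le p_0$, where $p_0$ and $1/C_0$ are sufficiently small constants.

Let $n\le d$, and let $H$ be the subgraph of $Q^n$ induced by two consecutive layers. Suppose that its degrees lie in $[0.4d,0.6d]$ and that it has $M\ge2^ne^{-4\kappa c}/(2d)$ vertices. Let $G=H_p$, and let $V^*\subseteq V(H)$ be a random set, which may depend on $G$. Call $v\in V^*$ \emph{irregular} if more than $2\alpha c$ of its neighbours in $G$ lie outside $V^*$, and \emph{regular} otherwise.

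\begin{lemma}\label{l:hall}
Suppose that the following hold.
\begin{enumerate}[\upshape(H1)]
\item The law of $(G,V^*)$ is invariant under permutations of the coordinates, and $V^*$ has the same expected size in the two layers.
\item $G$ and $V^*$ are functions of independent random variables. The status of each vertex or edge depends on $d^{O(1)}$ variables, and each variable affects $d^{O(1)}$ vertices and edges.
\item All vertices of $V^*$ have degree $c/2\pm2\alpha c$ in $G$. Each vertex of $H$ lies in $V^*$ with probability at least $0.9$ and is irregular with probability at most $\rho$.
\end{enumerate}
Then a maximum matching of $G^*=G[V^*]$ misses at most $9\rho M$ vertices of $V^*$ in expectation.
\end{lemma}

\begin{proof}
Let $\Delta=2\E|E(G^*)|/\E|V^*|$. Regular vertices have degree $c/2\pm4\alpha c$ in $G^*$, so $\Delta=c/2\pm5\alpha c$. Put $\xi(v)=\pm(1-\deg_{G^*}(v)/\Delta)$ for $v\in V^*$, with opposite signs on the two layers, and put $\xi(v)=0$ otherwise. Then $|\xi|\le1$, and $|\xi(v)|\le20\alpha$ unless $v$ is irregular. By (H1) and (H3), $\E\xi(v)=0$ for all $v$, and each edge of $H$ lies in $G^*$ with probability at least $p/2$.

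Let $W$ be the transition operator of the simple random walk on $H$. It is self-adjoint for the inner product weighted by degrees. Let $\Pi$ be the orthogonal projection onto the span $\cL$ of the eigenfunctions whose eigenvalues exceed $\eps$ in absolute value. The adjacency eigenvalues of $Q^n$ are $n-2j$, with multiplicity $\binom nj$. Hence interlacing gives $\dim\cL\le2^{n+1}e^{-(0.4\eps d)^2/(2n)}$. Let $\cF$ be the family of sets $\{\varphi>\theta\}$ with $\varphi\in\cL$ and $\theta\in\mathbb R$. By Lemma~\ref{l:vc}, and since $p_0$ is small,
\[
\log|\cF|\le Me^{-\eps^2d/20}\le\rho^3M .
\]
By (H2) and McDiarmid's inequality, each estimate below fails with probability at most $\exp(-\rho^2M/d^{O(1)})$. So, with probability at least $1-\rho/2$, there are at most $2\rho M$ irregular vertices and
\begin{equation}\label{e:conc}
|\xi(X')|\le\rho M,\qquad\partial_{G^*}X'\ge\tfrac p2\,\partial_HX'-\rho M\qquad\text{for all }X'\in\cF .
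\end{equation}
We assume this, together with two events specified in the proof of the following claim. Each of the two fails with probability at most $\rho/4$.

\begin{claim}
For every $X\subseteq V^*$ there is $X'\in\cF$ with $|X\triangle(X'\cap V^*)|\le K(\partial_{G^*}X/c+\rho M)$.
\end{claim}

The claim implies the lemma. Indeed, let $S\subseteq V^*$ lie in one layer, let $T=N_{G^*}(S)$ and let $X=S\cup T$. Choose the sign of $\xi$ to be positive on the layer of $S$. Since $\Delta\le c$,
\[
|S|-|T|=\xi(X)-\frac{\partial_{G^*}X}\Delta\le3\rho M+20\alpha K\Big(\frac{\partial_{G^*}X}c+\rho M\Big)-\frac{\partial_{G^*}X}\Delta\le4\rho M .
\]
By the defect form of Hall's theorem, a maximum matching misses at most $4\rho M$ vertices in each layer.

To prove the claim, choose $X'\in\cF$ so that $Y=X\triangle(X'\cap V^*)$ is as small as possible. Let $b=|Y|$. We may assume that $b\ge K\rho M$, and we must show that $\partial_{G^*}X\ge cb/K$. If $\partial_HX'\ge4db$, then \eqref{e:conc} gives $\partial_{G^*}X\ge2cb-\rho M-cb\ge cb/2$. So we may assume that $\hat X=X'\triangle Y$ satisfies $\partial_H\hat X\le5db$. Note that $\hat X\cap V^*=X$.

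Let $f=\one_{\hat X}$ and $\varphi=W\Pi f\in\cL$. Let $a(v)=|f(v)-Wf(v)|$ be the proportion of edges of $H$ at $v$ which cross the boundary of $\hat X$. Then $\sum_va(v)\le25b$. In the weighted norm,
\[
\|Wf-\varphi\|^2\le\eps^2\|f-\Pi f\|^2\le\frac{\eps^2}{1-\eps}\langle f,(I-W)f\rangle\le10\eps^2db .
\]
Thus $R=\{|Wf-\varphi|>\eta\}$ has size at most $25\eps^2b/\eta^2=\beta b$. Define
\begin{gather*}
X''=\{\varphi>1/2\},\qquad Z=\{2\eta<\varphi\le1-2\eta\}\cup(X'\triangle X''),\\
Y_0=\{v\in V^*:a(v)\ge1-3\eta\},\qquad Y_1=(\hat X\triangle X'')\cap V^* .
\end{gather*}
The set $Z$ is determined by four members of $\cF$. Outside $R$, we have $a\ge\eta$ where $2\eta<\varphi\le1-2\eta$, and $a\ge0.4$ on $\hat X\triangle X''$. Hence $|Z|\le30b/\eta$. By the choice of $X'$ we have $|Y_1|\ge b$, and by definition
\[
Y\setminus Z\subseteq Y_1\setminus Z\subseteq Y_0\cup R .
\]

\noindent\textbf{Case 1: $|Y_0|\ge\beta b$.} Take $Y_2\subseteq Y_0$ of size $\lceil\beta b\rceil$. At most $2\eta d|Y_2|$ edges of $H$ meet $Y_2$ without crossing the boundary of $\hat X$. For a fixed triple $(X',Y,Y_2)$ with this property, the probability that $c|Y_2|/20$ of these edges are open is at most $(40e\eta)^{\beta cb/20}=e^{-4\kappa cb}$. There are at most $|\cF|(eM/b)^{2b}\le e^{3\kappa cb}$ triples. Our first event is that this happens for no triple and no $b\ge\rho M$.

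The degrees in $G^*$ of the vertices of $Y_2$ sum to at least $0.4c(|Y_2|-2\rho M)\ge0.3c|Y_2|$. Edges which do not cross contribute at most $0.1c|Y_2|$. Thus $\partial_{G^*}X\ge0.1c|Y_2|\ge cb/K$.

\smallskip
\noindent\textbf{Case 2: $|Y_0|<\beta b$.} Now $|Y\setminus Z|\le2\beta b$. Let $Y_2\subseteq Z$ be the set of regular vertices in $Y_1\setminus(Y_0\cup R)$. Then $|Y_2|\ge b/2$, and at least $0.08d|Y_2|$ edges of $H$ meet $Y_2$ and cross the boundary of $\hat X$. For a fixed quadruple $(X',Z,Y,Y_2)$ with these properties, fewer than $0.04c|Y_2|$ of these edges are open with probability at most $e^{-cb/200}$. The number of quadruples is at most
\[
|\cF|^4\cdot4^{30b/\eta}\cdot\Big(\frac{eM}{2\beta b}\Big)^{2\beta b}\le e^{3\beta\kappa cb}=e^{0.003cb}.
\]
Our second event is that this happens for no quadruple and no $b\ge\rho M$. By regularity, at most $2\alpha c|Y_2|$ of the open edges in question leave $V^*$. Hence $\partial_{G^*}X\ge0.02c|Y_2|\ge cb/K$.
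\end{proof}

\section{Covering the cube with few paths}\label{s:cover}
\begin{proposition}\label{p:forest}
There are constants $\gamma,p_0,C_0>0$ such that, for $C_0/d\le p\le p_0$, one can choose a linear forest $F\subseteq Q^d_p$ with vertex set $U$ satisfying the following.
\begin{enumerate}[\upshape(A1)]
\item The expected number of paths in $F$ is $O(e^{-\kappa c}N)$.
\item No vertex of degree at most one lies in $U$, and $N-\E|U|\le(1+e^{-\gamma c}+o(1))\pi N$.
\item The expected number of vertices with no $Q^d$-neighbour in $U$ is at most $e^{-\kappa c}N$.
\end{enumerate}
\end{proposition}

Set
\[
\gamma_0=\frac{\alpha^2}{20},\quad k_0=\Big\lceil\frac{2\kappa}{\gamma_0}\Big\rceil,\quad\tau=\sqrt{\kappa p},\quad t=12\tau+e^{-\gamma_0c/2},\quad r=\lceil2\kappa c\rceil,\quad s=\Big\lceil\frac tp\Big\rceil .
\]
Then $t\le ps\le2t$, and we can make $t$ as small as we wish through $p_0$ and $C_0$. Split the coordinates into a set $A$ and blocks $B_1,\dots,B_r$ of size $s$. Put $B=\bigcup_jB_j$ and $n=|A|$, so that $|B|\le6\kappa td$.

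We write vertices as $(a,b)\in Q^A\times Q^B$. The subcubes $Q^A\times\{b\}$ are the \emph{fibres}, and a fibre has the parity of $b$. The \emph{level} of $(a,b)$ is the number of ones in $a$. Edges inside fibres are \emph{$A$-edges}.

\subsection{Weak vertices and detours}
A vertex is \emph{weak} if its number of open $A$-edges going up a level, or its number going down, differs from its mean by more than $\alpha c$. By Chernoff's bound, even a deviation of $\alpha c/2$ has probability at most $e^{-\gamma_0c}$. Vertices of degree at most one are weak.

\begin{lemma}\label{l:crowd}
Fix constants $k,R$ and a vertex $v$.
\begin{enumerate}[\upshape(a)]
\item With probability at most $c^{O(1)}e^{-\gamma_0kc}$, there are $k$ weak vertices within open distance $R$ of $v$. This remains true conditionally on a given edge at $v$ being open.
\item With probability at most $c^{O(1)}(1-p)^ne^{-\gamma_0c}$, the vertex $v$ has fewer than $k$ open $A$-edges and another weak vertex lies within open distance $R$ of it.
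\end{enumerate}
\end{lemma}
\begin{proof}
In (a), the weak vertices lie on an open tree containing $v$ with at most $kR$ edges. The expected number of such trees with $k$ marked vertices is $c^{O(1)}$, also under the conditioning. Fix one, and ignore its edges and the edges between marked vertices. The remaining degrees of the marked vertices are independent, and each must deviate by $\alpha c/2$. Part (b) is proved in the same way, using $\Pr(\mathrm{Bin}(n-O(1),p)<k)\le c^{O(1)}(1-p)^n$.
\end{proof}

A \emph{detour} for a weak vertex $v$ is an open path which
\begin{itemize}
\item has $v$ as an interior vertex, with at most six edges on either side of it,
\item contains no other weak vertex, and
\item has both ends in the fibre of $v$.
\end{itemize}
Join two weak vertices if their open distance is at most $12$, and call the resulting components \emph{clusters}. Give all vertices independent uniform labels in $[0,1]$. In each cluster of size at most $k_0$, process the vertices in the order of their labels. For each, choose a detour disjoint from the earlier ones if there is one, taking the one whose sequence of labels is lexicographically first.

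All chosen detours are disjoint. The procedure has bounded range, and it is invariant under permutations of $A$ and automorphisms of $Q^B$. Let $U$ be the set of all vertices except the weak vertices which received no detour.

\begin{lemma}\label{l:U}
The set $U$ satisfies \textup{(A2)} and \textup{(A3)}.
\end{lemma}
\begin{proof}
The $d$ neighbours of a vertex are weak independently, which gives (A3). For (A2), we bound the probability that $v\notin U$. Note that $\pi\ge e^{-2c}$ and $(1-p)^n\le\pi e^{O(ct)}$.

By Lemma~\ref{l:crowd}(a), $v$ lies in a cluster of size more than $k_0$ with probability at most $\rho\le e^{-c}\pi$. In a smaller cluster, at most $14k_0$ open neighbours of $v$ are weak or lie on earlier detours. So $v$ receives a detour if it has at least $15k_0$ open $A$-edges. By Lemma~\ref{l:crowd}(b), the probability that it has fewer and is not alone in its cluster is at most $e^{-\gamma_0c/2}\pi$. It remains to consider the event that $v$ has fewer than $15k_0$ open $A$-edges, is alone in its cluster, and has no detour.

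Suppose first that $c\le d^{0.3}$. On this event $v$ has at most one open $A$-edge, which has probability at most $\pi(1-p)^{-|B|}$. Here $p|B|=O(ct)=O(ce^{-\gamma_0c/2})+o(1)$, as required.

Suppose now that $c>d^{0.3}$. Expose the edges at $v$. With probability $\pi$, at most one is open. Otherwise choose two open edges, and assign to each of them four sets of at least $d/9$ coordinates from $A$, all eight sets being disjoint. If a chosen edge leads to $v+e_j$ with $j\in B$, explore from $v+e_j$ for four steps, using the $i$-th assigned set in step $i$. Except with probability $4e^{-c/100}$, we reach at least $(c/20)^i$ distinct vertices in step $i$, for each $i\le4$. Since $p(c/20)^4\ge c$, one of the final vertices has an open edge in direction $j$, except with probability $e^{-c}$. This edge returns to the fibre of $v$.

The two sides obtained in this way meet only in $v$, so they form a detour when $v$ is alone in its cluster. Thus the event in question has probability at most $\pi+c^{O(1)}(1-p)^ne^{-c/100}\le(1+e^{-c/200})\pi$.
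\end{proof}

\subsection{Slots and bridges}
Each vertex which is neither weak nor interior to a chosen detour gets an \emph{upper} and a \emph{lower slot}. Let a chosen detour have ends $u$ and $w$, where the level of $u$ is at most that of $w$ and ties are broken by labels. It occupies the upper slot of $u$ and the lower slot of $w$. All other slots are \emph{vacant}. By Lemma~\ref{l:crowd}(a), a given vertex fails to have two vacant slots with probability at most $c^{O(1)}e^{-\gamma_0c}$.

Call $i$ \emph{central} if $|i-n/2|\le\tau d+1$. For central $i$, we want to match the upper slots at level $i$ with the lower slots at level $i+1$ in each fibre. We first remove the expected surplus on the larger side, using edges between fibres.

The \emph{class} of $b\in Q^B$ is the vector in $\{0,1\}^r$ of its parities on $B_1,\dots,B_r$. Fix a directed Hamilton cycle of $Q^r$. Say that $b'$ \emph{follows} $b$ if they are adjacent and the class of $b'$ is the successor of the class of $b$. Every $b$ follows $s$ vertices and is followed by $s$ vertices.

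Fix a central $i$. Let $\sigma$ be the expected number of vacant upper slots at level $i$ in a fibre, minus the expected number of vacant lower slots at level $i+1$. By invariance, $\sigma$ does not depend on the fibre. The \emph{candidates} are the edges $(a,b)(a,b')$ where $b'$ follows $b$ and
\begin{itemize}
\item if $\sigma\ge0$: $a\in L_i$ and $b$ is even, the edge being regarded as joining two upper slots;
\item if $\sigma<0$: $a\in L_{i+1}$ and $b$ is odd, the edge being regarded as joining two lower slots.
\end{itemize}
Each slot on the larger side has $s$ candidates. A candidate is \emph{available} if it is open, both its slots are vacant, and no other candidate at either slot is open. By invariance, all slots on the larger side have the same probability of meeting an available candidate. By Lemma~\ref{l:crowd}(a), this probability is at least $ps(1-4t-c^{O(1)}e^{-\gamma_0c})\ge t/2$.

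The sizes of $L_i$ and $L_{i+1}$ differ by a factor $1\pm6\tau$. So $|\sigma|$ is at most $t/2$ times the size of the layer carrying the surplus. We may therefore keep each available candidate independently, with a probability depending only on $i$, so that in every fibre the expected number of slots used is exactly $|\sigma|$. The edges kept are \emph{bridges}. A vacant slot with no bridge is \emph{free}.

\begin{proof}[Proof of Proposition~\ref{p:forest}]
Fix a fibre and a central $i$. Let $H$ be the graph between levels $i$ and $i+1$. Let $V^*$ consist of the vertices at level $i$ with a free upper slot and those at level $i+1$ with a free lower slot. The degrees of $H$ are $d/2\pm\alpha d$, and $\binom ni\ge2^ne^{-4\kappa c}/(2d)$. Conditions (H1) and (H2) hold by construction. All parts of (H3) are immediate except the bound on irregularity.

Let $v\in V^*$ be irregular. One possibility is that $\alpha c$ of its open neighbours are weak or lie on detours. Then there are $\alpha c/13\ge k_0$ weak vertices within open distance $7$ of $v$, which has probability at most $\rho/2$. Otherwise $\alpha c$ of its at most $c$ neighbours in $G$ have an open candidate. Given the $A$-edges, these events are independent, each of probability at most $2t$. So this has probability at most $(2et/\alpha)^{\alpha c}\le\rho/2$. Thus Lemma~\ref{l:hall} applies.

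Let $F_0$ be the union of the detours, the bridges, and a maximum matching of $G^*$ for each fibre and each central $i$. It is a graph on $U$ of maximum degree two, and its number of paths is half the number of unused slots. At most $2\rho N$ vertices have level outside $n/2\pm\tau d$. So, by Lemma~\ref{l:hall}, the expected number of paths is $O(\rho N)$.

It remains to count cycles. In even fibres, call upper slots \emph{exits} and lower slots \emph{entrances}. In odd fibres, do the opposite. Every detour, bridge and matching edge joins an exit to an entrance, so each cycle can be traversed consistently from exits to entrances. Detours and matching edges end in the fibre in which they start. Along them the level is non-decreasing in even fibres and non-increasing in odd fibres, and it changes along each matching edge. As the detours are disjoint, every cycle therefore contains a bridge.

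Each bridge advances the class by one step along the Hamilton cycle of $Q^r$. Hence every cycle of $F_0$ has length at least $2^r\ge1/\rho$. Deleting one edge from each cycle gives $F$, and Lemma~\ref{l:U} completes the proof.
\end{proof}

\section{Turning paths into a cycle}\label{s:stitch}
\begin{proposition}\label{p:stitch}
Let $F\subseteq Q^d$ be a linear forest with vertex set $U$, where $|U|\ge N/2$. Suppose that $F$ has at most $\zeta N$ paths, and that at most $\zeta N$ vertices have no $Q^d$-neighbour in $U$. If $q=d^{-2}$, then \whp{} $\cir(F\cup Q^d_q)\ge|U|-d^{20}\zeta^{1/4}N$.
\end{proposition}

The main step is deterministic.

\begin{lemma}\label{l:cubic}
Let $h\in(0,1]$. Let $\Gamma$ be an $n$-vertex graph of maximum degree at most three, in which $\partial_\Gamma X\ge h|X|$ whenever $|X|\le n/2$. If $\Gamma$ has a spanning linear forest $F$ with at most $\zeta n$ paths, then $\cir(\Gamma)\ge n-O(\zeta^{1/4}n\log n/h)$.
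\end{lemma}
\begin{proof}
Let $\ell_0=\lceil\zeta^{-3/4}\rceil$. We may assume that $\zeta\le1$ and $(h\ell_0)^{-1/3}\le1/100$, as otherwise the bound is trivial. The diameter of $\Gamma$ is $O(\log n/h)$. Pair up the vertices of odd degree in $F$, join each pair by a shortest path, and let $J$ be the symmetric difference of these paths. Then $|J|=O(\zeta n\log n/h)$.

All degrees in $F\triangle J$ are even, and hence equal to $0$ or $2$. So $F\triangle J$ is a family of disjoint cycles covering at least $n-\zeta n-|J|$ vertices. Each cycle contains an edge of $J$. Deleting the cycles shorter than $\ell_0$ thus loses $O(\zeta^{1/4}n\log n/h)$ vertices.

We now modify the family in stages, starting with $\ell=\ell_0$. In stage $\ell$, all cycles have length at least $\ell$, and a cycle is \emph{short} if its length is less than $3\ell/2$. Put $\theta=(h\ell)^{-1/3}$ and $s=\lceil20\theta\ell\rceil\le\ell/4$. We stop if the family is empty, or if one cycle contains all but $\theta n$ of its vertices. Otherwise, if the short cycles cover fewer than $\theta n$ vertices, we delete them and pass to stage $\lceil3\ell/2\rceil$. In the remaining case we perform the following merge, and repeat.

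There are disjoint unions of cycles $X$ and $Y$, each with at least $\theta n/3$ vertices, where $X$ consists of short cycles. Indeed, take $X$ to be a single short cycle if one is that large, and otherwise split the short cycles into two groups. By Menger's theorem, there are $h\theta n/3$ edge-disjoint paths from $X$ to $Y$. Each contains a \emph{connector}: a path from a short cycle to a different cycle, with no interior vertex on any cycle. Since the degrees are at most three, these connectors are vertex-disjoint.

Independently on each cycle $C$, choose a random origin and mark $\lfloor|C|/\ell\rfloor$ arcs of $s$ vertices, starting at positions $0,\ell,2\ell,\dots$. Each vertex is marked with probability at least $s/(2\ell)\ge10\theta$. So the expected number of connectors with both ends marked is at least $100h\theta^3n/3>n/\ell$. There are at most $n/\ell$ marked arcs. Hence, for some choice of origins, the multigraph whose vertices are the arcs and whose edges are the connectors contains a cycle.

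Add the connectors of this cycle to the family. In each of its arcs, delete the stretch between the two connectors. We again obtain disjoint cycles. Each new cycle contains a connector, and hence two pieces of old cycles, each with at least $\ell-s$ vertices. So it is not short. At least half of the arcs used lie on short cycles, each of which has only one arc. Thus we lose at most $2s$ vertices for each short cycle that disappears.

Stage $\ell$ therefore loses at most $2sn/\ell+\theta n=O(\theta n)$ vertices. The values of $\theta$ decrease geometrically, so the total loss is $O(\zeta^{1/4}h^{-1/3}n)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:stitch}]
Put $x_0=d^{13}\zeta N\ge d^{13}$. We may assume that $x_0\le|U|/10$, as otherwise the bound is trivial. A \emph{link} is a path of length at most three in $Q^d$, with ends in $U$ and no interior vertex in $U$. For every link which is a component of $Q^d_q$, add to $F$ an edge joining its ends. The resulting graph $\Gamma_0$ on $U$ has maximum degree at most three, and $\cir(F\cup Q^d_q)\ge\cir(\Gamma_0)$.

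Let $\phi$ fix the vertices of $U$ and send each other vertex to a neighbour in $U$, if it has one. Fix $X\subseteq U$ of size $x\in[x_0,|U|/2]$. By Lemma~\ref{l:iso}, at least $x$ edges leave $\phi^{-1}(X)$. At least $x/2$ of them have $\phi$ defined at both ends, and each of these extends to a link from $X$ to $U\setminus X$. We can choose $x/(2d^5)$ such edges at pairwise distance at least four. Their links are components of $Q^d_q$ independently, each with probability at least $d^{-6}/2$. So $\partial_{\Gamma_0}X\ge xd^{-12}$, except with probability $\exp(-xd^{-12})$.

At most $2^{\zeta N}(N+1)^{xd^{-14}}\le\exp(2xd^{-13})$ sets $X$ satisfy $\partial_FX\le xd^{-14}$. Put $h=d^{-14}/2$. By a union bound over these sets, \whp
\begin{equation}\label{e:exp}
\partial_{\Gamma_0}X\ge2h|X|\qquad\text{whenever }x_0\le|X|\le|U|/2 .
\end{equation}
Let $S$ be a largest set with $|S|\le|U|/2$ and $\partial_{\Gamma_0}S\le h|S|$. Then $|S|<x_0$. Let $\Gamma=\Gamma_0-S$, and suppose that $\partial_\Gamma X<h|X|$ for some $X$ with $|X|\le|V(\Gamma)|/2$. Then $\partial_{\Gamma_0}(S\cup X)\le h|S\cup X|$, so the choice of $S$ gives $|U|/2<|S\cup X|\le0.55|U|$. The complement of $S\cup X$ then violates \eqref{e:exp}.

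Hence Lemma~\ref{l:cubic} applies to $\Gamma$ and $F-S$, which has at most $2x_0$ paths. In total we lose $O(d^{19}\zeta^{1/4}N)$ vertices of $U$.
\end{proof}

Proposition~\ref{p:stitch} is useful only when $\zeta$ is polynomially small in $d$. For small $c$ we reach this range by using extra coordinates. For a given $p\ge1/d$, let $f(n,\ell)$ be the expected value of the largest proportion of $Q^n_p$ that can be covered by disjoint paths with exactly $\ell$ vertices.

\begin{lemma}\label{l:long}
Suppose that $f(n,\ell)\ge1/2$ and $\max\{\ell^{-1/5},d^{-1/4}\}\le\theta\le1/10$. Put $b=\lceil\theta d\rceil$ and $s=\lceil\theta\ell\rceil$. Then $f(n+b,2(\ell-s))\ge f(n,\ell)-6\theta$.
\end{lemma}
\begin{proof}
View $Q^{n+b}$ as $2^b$ copies of $Q^n$. In each copy, independently, choose a uniformly random largest family of disjoint directed open paths with $\ell$ vertices. The \emph{head} of a path consists of its last $s$ vertices. By symmetry, each vertex lies in a head with probability $q=f(n,\ell)s/\ell\ge\theta/2$. Form a bipartite multigraph whose vertices are the paths, and whose edges are the open edges between heads in different copies.

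Given the copy containing a path, the degree of that path is a sum of $b$ independent variables. Each has mean $spq$ and second moment at most $spq(1+sp)$. So the degree has mean $\mu=bspq$ and variance at most $\mu+\mu^2/(bq)$. Since $\mu\ge\theta^3\ell/2$ and $bq\ge\theta^2d/2$, the variance is at most $4\theta^2\mu^2$. Thus $\E(\deg-\mu)^+\le2\theta\mu$.

Give each edge $uv$ the weight $\mu^{-1}\big(1-(1-\mu/\deg u)^+-(1-\mu/\deg v)^+\big)^+$. This is a fractional matching. As the multigraph is bipartite, it has a matching of size at least $\big(|E|-\sum_v(\deg v-\mu)^+\big)/\mu$. In expectation, this is at least $1/2-2\theta$ times the expected number of paths. Each matched pair yields a path with $2(\ell-s)$ vertices, and $(1-4\theta)(1-s/\ell)\ge1-6\theta$.
\end{proof}

\section{Merging cycles without loss when $p$ is large}\label{s:dense}
\begin{proposition}\label{p:dense}
Fix $p_0>0$. If $p_0\le p\le1/2$, then \whp{} $\cir(Q^d_p)\ge N-(1+o(1))\pi N$.
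\end{proposition}

In this section, $\eps>0$ is a new constant, sufficiently small in terms of $p_0$. The constants $K_1,K_2,\dots$ and those implicit in $\Omega(\cdot)$ depend only on $p_0$. Those implicit in $O(\cdot)$ may also depend on $\eps$.

\subsection{Patterns and routes}
A \emph{pattern} is a family of disjoint directed paths in $Q^k$, each with $40$ vertices. These paths are called \emph{pieces}. By the theorem of~\cite{ADEKKL} quoted in the introduction, we can fix $k=k(p_0)\ge40$ such that, for all $p\ge p_0$, a largest open pattern covers an expected proportion at least $0.999$ of $Q^k_p$.

Put $m=d-k$ and write vertices as $(a,y)\in Q^k\times Q^m$. We call $a$ the \emph{position}. The vertices and edges of $Q^m$ are \emph{sites} and \emph{bonds}. Independently in each fibre $Q^k\times\{y\}$, choose an open pattern: with probability $0.999$ uniformly among the largest ones, and otherwise uniformly among all of them.

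Each uncovered vertex gets two red \emph{slots}. Each end of a piece gets one slot, which is independently red with probability $x$ and blue otherwise. A vertex is uncovered with some probability $\theta_1\le0.002$, and is an end with probability $\theta_2=(1-\theta_1)/20$. We take $x=1/2-\theta_1/\theta_2\in[0.45,0.5]$. Then the expected numbers of red and of blue slots at a vertex have a common value $\theta\in[0.02,1]$.

The \emph{state} of a site is its coloured pattern. The state of a bond is the set of positions at which it is open, and a bond is \emph{full} if it is open at all positions. States are independent, and each possible state has probability $\Omega(1)$. A site $y$ is \emph{typical} if, for each site state and each bond state, the number of $j$ for which $y+e_j$ and the bond from $y$ to $y+e_j$ have these states is $1\pm\eps$ times its mean.

Let $y=z_0,\dots,z_r=y'$ be a geodesic in $Q^m$ with $1\le r\le5$. Three distinct coordinates $i,i',j$ not used by it define the \emph{route}
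\[
y,\quad y+e_i,\quad y+e_i+e_j,\quad(z_l+e_i+e_{i'}+e_j)_{l=0}^r,\quad y'+e_{i'}+e_j,\quad y'+e_{i'},\quad y' .
\]
Removing its first and last bond gives its \emph{core}. For a given geodesic, each site other than $y,y'$ lies on $O(m^2)$ routes, and each bond lies on $O(m)$ cores. Given site states $s_0$ and $s_1$, a route is \emph{good} if all bonds of its core are full, all even interior sites of its core have state $s_0$, and all odd ones have state $s_1$.

\begin{lemma}\label{l:typ}
There are constants $\delta>0$ and $K_0$, depending on $p_0$ and $\eps$, such that \whp{} the following hold.
\begin{enumerate}[\upshape(a)]
\item There are at most $2^me^{-\delta m}$ atypical sites, and at most $K_0$ in each ball of radius $30$.
\item The number of sites of each state and parity is within $2^{0.6m}$ of its mean.
\item For every geodesic as above and all $s_0,s_1$, there is a set of $O(1)$ coordinates outside which every pair $i\ne i'$ extends to a good route for $\Omega(m)$ values of $j$.
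\end{enumerate}
\end{lemma}
\begin{proof}
Chernoff's bound gives (b). It also shows that a relative deviation of $\eps/2$ in one of the counts at a site has probability at most $e^{-2\delta m}$. With Markov's inequality, this gives the first part of (a). For $K_0$ given sites, the counts become independent once we ignore $O(K_0)$ coordinates at each site. There are at most $2^mm^{O(K_0)}$ sets of $K_0$ sites lying in a ball of radius $30$. A union bound with $K_0>1/\delta$ completes (a).

For (c), consider $K_1$ disjoint pairs $(i,i')$, and use only coordinates $j$ outside these pairs. The corresponding routes are good independently, each with probability $\Omega(1)$. So all $K_1$ pairs fail with probability $e^{-\Omega(K_1m)}$. For large $K_1$, a union bound shows that \whp{} no geodesic has $K_1$ disjoint failing pairs. Now exclude the coordinates of a maximal family of disjoint failing pairs.
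\end{proof}

We assume these properties from now on. Call a set of sites \emph{sparse} if it has $O(1)$ elements in each ball of radius $20$. All but $O(1)$ neighbours of any site are typical. Therefore
\begin{equation}\label{e:dom}
\text{every site has $\Omega(m^2)$ sites of each state at distance two.}
\end{equation}

\subsection{Building a $2$-regular graph}
\paragraph{Atypical fibres.}
Call a vertex \emph{small} if its degree in $Q^d_p$ is at most $2^{k+2}K_0+k$. Small vertices lie in atypical fibres. Let $D$ consist of the vertices of degree at most one, together with the small vertices within Hamming distance two of another small vertex. The expected number of the latter is at most $d^{O(1)}(1-p)^{2d}N=o(\pi N)$. So, by Lemma~\ref{l:low}, \whp{} $D$ has $(1+o(1))\pi N/2$ vertices of each parity.

Discard $D$ and delete all pieces in atypical fibres. Choose two open edges at each remaining small vertex. Their other ends are all distinct and are not small. Then, one at a time, bring each other vertex of an atypical fibre to degree two, by adding open edges to vertices of typical fibres not yet used in this step. This is possible, since at most $k+K_0$ of its neighbours lie in atypical fibres and at most $2^{k+1}K_0$ others have been used.

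We obtain disjoint paths whose ends lie in typical fibres. Delete the pieces in these fibres as well, and call a site \emph{dissolved} if its pieces have been deleted. The dissolved sites form a sparse set. In dissolved fibres, replace the old slots by giving each vertex outside $D$ as many red slots as it needs to reach degree two. Now all slots lie at typical sites, and every blue slot belongs to an end of a piece.

\paragraph{Balancing.}
We use three kinds of move, each at an undissolved site:
\begin{enumerate}[(i)]
\item discard an end of a piece;
\item delete the last edge of a piece, giving the detached vertex two red slots;
\item change the colour of the slot at an end of a piece.
\end{enumerate}
In (i) and (ii), the new end inherits the slot of the old end.

First use (i) to equalise the numbers of even and odd discarded vertices. This leaves $(1+o(1))\pi N$ discarded vertices. Let $I(a)$ be the number of slots at position $a$, counted with sign according to the parity of the vertex in $Q^d$. Every edge has one end of each parity, so now $\sum_aI(a)=0$. A move (ii) on an edge $aa'$ transfers one unit between $I(a)$ and $I(a')$, in a direction determined by the parity of the site. Using such moves along a spanning tree of $Q^k$, we make every $I(a)$ zero.

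Finally, use (iii) at even sites so that, at each position, the red slots at even sites and the blue slots at odd sites are equal in number. Since $I(a)=0$, the same then holds with the colours exchanged.

By Lemma~\ref{l:typ}(a) and (b), we need $O(2^me^{-\delta m}+2^{0.6m})$ moves, and each can be made at $\Omega(2^m)$ sites. So we can greedily place them at pairwise distance more than $40$. The set $\Sigma$ of sites which are dissolved or carry a move is then sparse.

\begin{lemma}\label{l:pm}
\textbf{Whp}, for each position $a$, the red slots at position $a$ can be perfectly matched to the blue slots at position $a$ by open edges.
\end{lemma}
\begin{proof}
We match the red slots at even sites to the blue slots at odd sites; the other half is symmetric. Let $h(y)\in\{0,1,2\}$ be the number of these slots at $(a,y)$, and let $T$ be the support of $h$. Let $\Gamma$ be the graph on $T$ formed by the bonds open at position $a$. Let $g(y)$ be the sum of $h(y')$ over the sites $y'$ joined to $y$ by a bond open at position $a$. Put $\Delta=\theta pm$ and
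\[
\xi(y)=\pm h(y)\big(1-g(y)/\Delta\big),
\]
with the positive sign at even sites. Sites in $T$ are typical, so $|\xi|\le4\eps$. By the balancing, $\sum_y\xi(y)=0$.

If $S\subseteq T$ consists of even sites and $X=S\cup N_\Gamma(S)$, then $h(S)-h(N_\Gamma(S))\le\xi(X)-\partial_\Gamma X/\Delta$. As $\Delta\le m$, by Hall's theorem it suffices to prove that
\begin{equation}\label{e:goal}
\xi(X)\le\partial_\Gamma X/m\qquad\text{for all }X\subseteq T .
\end{equation}

Let $P$ be the transition operator of the simple random walk on $Q^m$. We first show that \whp{} $\|P^{10}\xi\|_\infty=O(m^{-2})$. Let $\xi_0$ be defined like $\xi$, but from the original slots. The variables $\xi_0(y)$ are bounded and have mean zero. They split into $O(m^2)$ independent families, each consisting of sites at pairwise distance at least three. Since $\sum_yP^{10}(z,y)^2=O(m^{-10})$, Hoeffding's inequality shows that each family contributes at most $m^{-4}$ in absolute value to $P^{10}\xi_0(z)$, except with probability $e^{-\Omega(m^2)}$. Moreover, $|\xi-\xi_0|=O(\one_\Sigma+P\one_\Sigma)$, and $P^{10}\one_\Sigma$ and $P^{11}\one_\Sigma$ are $O(m^{-5})$ because $\Sigma$ is sparse. This proves the bound.

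For a function $f$ on the sites, let $\mathrm{TV}(f)$ be the sum of $|f(y)-f(y')|$ over all bonds $yy'$. By Lemma~\ref{l:iso} and $\sum_y\xi(y)=0$,
\begin{equation}\label{e:tv}
\langle\xi,f\rangle=\sum_{j=0}^9\langle P^j\xi,(I-P)f\rangle+\langle P^{10}\xi,f\rangle\le(80\eps+o(1))\frac{\mathrm{TV}(f)}m .
\end{equation}
Fix $X\subseteq T$. Put $f=P^2\one_X/P^2\one_T$ and $\cE_r=\sum_{z\in X,\,z'\in T\setminus X}P^r(z,z')$. By \eqref{e:dom}, $P^2\one_T\ge1/K_2$ everywhere. Since $f$ is an average of $\one_X$ over $T$, it follows that
\begin{equation}\label{e:ext}
\sum_{y\in T}|\one_X(y)-f(y)|\le2K_2\cE_2,\qquad\frac{\mathrm{TV}(f)}m\le K_2^2\cE_5 .
\end{equation}

We bound $\cE_r$ for $r\in\{2,5\}$ by a comparison of paths, as in~\cite{DS}. Choose $z$ uniformly, and choose $z'$ according to $P^r(z,\cdot)$. If $z'\ne z$, choose a uniformly random geodesic from $z$ to $z'$ and a uniformly random route for it. By symmetry, each of the at most $11$ bonds of the route is uniformly distributed. So the expected number of edges of $\Gamma$ on the route which leave $X$ is at most $11\partial_\Gamma X/(m2^{m-1})$.

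Choose states $s_0$ and $s_1$ having, respectively, a red and a blue slot at position $a$. If $z,z'\in T$, then both are typical. So each has $\Omega(m)$ neighbours of the appropriate state joined to it by full bonds. By Lemma~\ref{l:typ}(c) and the sparseness of $\Sigma$, the route lies in $\Gamma$ with probability $\Omega(1)$. When $z\in X$ and $z'\in T\setminus X$, such a route contains an edge leaving $X$. Hence $\cE_r\le K_3\partial_\Gamma X/m$.

Combining this with \eqref{e:tv} and \eqref{e:ext}, we get
\[
\xi(X)=\langle\xi,\one_X-f\rangle+\langle\xi,f\rangle\le K_4\eps\,\partial_\Gamma X/m .
\]
This gives \eqref{e:goal} for small $\eps$.
\end{proof}

Adding these matchings gives a $2$-regular graph $F\subseteq Q^d_p$ on the undiscarded vertices. Before they were added we had a linear forest, and each matching edge has a blue end. So every cycle of $F$ contains a piece.

\subsection{Merging the cycles}
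\begin{proof}[Proof of Proposition~\ref{p:dense}]
A \emph{shape} is a directed path $\sigma=v_1\dots v_{40}$ in $Q^k$. Let $\Gamma_\sigma$ be the graph formed by the undissolved sites whose original pattern contains $\sigma$, and the full bonds between them. Its degrees are $(1\pm2\eps)D_\sigma$ for some $D_\sigma=\Omega(m)$.

We claim that every cut of $\Gamma_\sigma$ has at least $D_\sigma/4$ edges. By \eqref{e:dom}, every site is within distance two of a vertex of $\Gamma_\sigma$. So a cut separates two vertices $y,y'$ at distance at most five in $Q^m$. If the cut has fewer than $D_\sigma/4$ edges, then each of $y,y'$ has at least $D_\sigma/2$ neighbours on its own side. By Lemma~\ref{l:typ}(c), $\Omega(m^3)$ routes from $y$ to $y'$ lie in $\Gamma_\sigma$ and have a core crossing the cut. Each bond lies on $O(m)$ cores, so the cut has at least $m^2/O(1)$ edges, a contradiction.

By Lemma~\ref{l:tree}, $\Gamma_\sigma$ has a spanning tree of maximum degree at most $10$. Colour its edges properly with the colours $1,\dots,10$. A tree edge $yy'$ of colour $j$ gives an open $4$-cycle through the copies of $v_{2j+1}v_{2j+2}$ at $y$ and $y'$. We call it a \emph{switch}. These switches connect all pieces of shape $\sigma$.

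Call the edges of $v_{23}\dots v_{38}$ the \emph{spare} edges of $\sigma$, and call two shapes \emph{related} if they have a common spare edge. Any two incident edges of $Q^k$ are both spare in some shape, so this relation defines a connected graph on the shapes. For each of the $O(1)$ related pairs, choose a full bond joining undissolved sites which carry the two shapes. By typicality, we can use different sites for different pairs. Add the switch through the two copies of the common spare edge.

The switches are now vertex-disjoint and connect all pieces. They use only interior vertices of pieces, even after the moves (i) and (ii). So each switch has two opposite edges in $F$ and two edges outside $F$. If its two edges in $F$ lie on different cycles, then replacing them by the other two merges these cycles. Since every cycle contains a piece, repeating this produces a single cycle on $V(F)$.
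\end{proof}

\section{Proof of the main theorem}\label{s:proof}
\begin{proof}[Proof of Theorem~\ref{main}]
The lower bound on $N-\cir(Q^d_p)$ follows from Lemma~\ref{l:low}. For the upper bound, take $p_0$ from Proposition~\ref{p:forest}. By Proposition~\ref{p:dense}, and by passing to subsequences, we may assume that $p\le p_0$ and that one of the two cases below holds for all $d$. We decrease $\gamma$ and increase $C_0$ as needed.

Put $q=d^{-2}$ and $p'=p-q$. Then $Q^d_p$ can be coupled to contain the union of independent copies of $Q^d_{p'}$ and $Q^d_q$. Also, $\pi(d,p')=(1+o(1))\pi$.

\smallskip
\noindent\textbf{Case 1: $c\ge(\log d)/10$.} Apply Proposition~\ref{p:forest} to $Q^d_{p'}$. By (A2), the expected number of vertices outside $U$ with degree at least two is $o(\pi N)$. So Lemma~\ref{l:low} and Markov's inequality give $N-|U|=(1+o(1))\pi N$ \whp. By (A1) and (A3), \whp{} Proposition~\ref{p:stitch} applies with $\zeta=e^{-1000c}$. It loses at most $d^{20}e^{-250c}N\le e^{-50c}N=o(\pi N)$ further vertices.

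\smallskip
\noindent\textbf{Case 2: $c<(\log d)/10$.} Here $\pi\ge e^{-c}\ge d^{-1/10}$. Define
\[
\ell_0=\lceil e^{100c}\rceil,\qquad\theta_j=\max\{\ell_j^{-1/5},d^{-1/4}\},\qquad\ell_{j+1}=2(\ell_j-\lceil\theta_j\ell_j\rceil)\ge\tfrac32\ell_j .
\]
Let $J=O(\log d)$ be the first index with $\ell_J\ge d^{100}$. Then
\[
\sum_{j<J}\theta_j=O\big(e^{-20c}+d^{-1/4}\log d\big)=O(e^{-2c}).
\]
Put $b=\lceil100\log_2d\rceil$ and $n=d-b-\sum_{j<J}\lceil\theta_jd\rceil=(1-O(e^{-2c}))d$. Note that $\pi(n,p')\le(1+O(ce^{-2c})+o(1))\pi$.

Apply Proposition~\ref{p:forest} to $Q^n_{p'}$, and cut each path into paths with $\ell_0$ vertices. This loses fewer than $\ell_0$ vertices per path, and hence an expected proportion $O(e^{-2c})$. Applying Lemma~\ref{l:long} $J$ times, with edge probability $p'$, we obtain
\[
f(d-b,\ell_J)\ge1-(1+e^{-\gamma c}+o(1))\pi .
\]
View $Q^d$ as $2^b\ge d^{100}$ copies of $Q^{d-b}$. Independently in each copy, choose a uniformly random largest family of disjoint $\ell_J$-vertex paths of $Q^d_{p'}$. By Chebyshev's inequality, \whp{} the proportion of vertices covered is $f(d-b,\ell_J)\pm1/d$.

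Each vertex has neighbours in $b$ other copies, which are covered independently, each with probability at least $1/2$. So \whp{} at most $d^{-99}N$ vertices have no covered neighbour. Proposition~\ref{p:stitch} now applies with $\zeta=d^{-99}$, and loses at most $d^{-4}N=o(\pi N)$ further vertices.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Fix $c_0<1$. For $p\le1/2$ and large $c$, we have $3\pi\le3(1+2c)e^{-c}\le e^{-c_0c}$, so Theorem~\ref{main} applies. For $1/2<p\le0.6$, monotonicity and Theorem~\ref{main} at $p=1/2$ give \whp{} a cycle missing $O(d)\le e^{-0.6d}N$ vertices. For $p>0.6$, the graph is \whp{} Hamiltonian by~\cite{CDGKO}.

Finally, for constant $c$ we have $\pi\to(1+c)e^{-c}>e^{-c}$. So Lemma~\ref{l:low} rules out $c_0=1$.
\end{proof}

\end{document}
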